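\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hinf}{{\mathcal H}_{\infty}^-}
\newcommand{\Htwo}{{\mathcal H}_{2}^-}

\begin{document}

\title{Admissibility of the ${\mathcal H}_{\infty}$ calculus by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $A$ generate an exponentially stable semigroup
  $(T(t))_{t\geq 0}$ on a Hilbert space, and let $g$ be bounded and
  analytic on the left half-plane. Zwart proved that $g(A)$ is an
  infinite-time admissible output operator, and that
  $\|g(A)T(t)\|\leq\gamma/\sqrt{t}$. We give a short proof, in which
  admissibility is obtained as the dual form of the product rule
  $f(A)g(A)=(fg)(A)$ for $f$ in the Hardy space ${\mathcal H}_2$.
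  The only input from harmonic analysis is the scalar Paley--Wiener
  theorem. The same argument shows that the calculus is bounded when
  there is an admissible, exactly observable output.
\end{abstract}

\section{Introduction}

The substitution of an operator into a scalar function has been studied
since the early days of spectral theory. For semigroup generators the
classical construction is that of Hille and Phillips \cite{HiPh57}, and
the later developments are described in Haase's book \cite{Haas06}. A
functional calculus for $A$ is a linear assignment $g\mapsto g(A)$,
defined on an algebra of functions, which obeys three rules:
\begin{itemize}
\item the constant function $1$ gives the identity;
\item the function $(s-a)^{-1}$ gives $(A-aI)^{-1}$;
\item the product $g_1g_2$ gives $g_1(A)g_2(A)$.
\end{itemize}

Throughout, $X$ is a complex Hilbert space, not necessarily separable,
and inner products are linear in the first argument. The operator $A$
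generates a strongly continuous semigroup $(T(t))_{t\geq0}$ on $X$ with
\[
  \|T(t)\|\leq Me^{-\omega t},\qquad t\geq 0,
\]
for some $M\geq1$ and $\omega>0$. Its domain $D(A)$ carries the graph
norm. We write $\Hinf$ for the algebra of bounded analytic functions on
${\mathbb C}^-=\{s\mid \mathrm{Re}(s)<0\}$, with the supremum norm. Our
aim is a simple proof of the following theorem of Zwart
\cite[Theorem 1.1]{Zwar10}, see also \cite{Zwar12}. We state it with
explicit domains and constants.

\begin{theorem}
  \label{T:main}
  To every $g\in\Hinf$ one can assign a closed operator $g(A)$ in $X$
  such that the following holds.
  \begin{enumerate}
  \item The domain of $g(A)$ contains $D(A)$, and $g(A)$ is bounded
    from $D(A)$ to $X$.
  \item The assignment is a functional calculus. That is, $g(A)x$ is
    linear in $g$ for $x\in D(A)$, the first two rules hold (the second
    for $\mathrm{Re}(a)>0$), and
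    \[
      g_1(A)g_2(A)x=(g_1g_2)(A)x
    \]
    for all $x\in D(g_2(A))\cap D((g_1g_2)(A))$, in particular for all
    $x\in D(A)$.
  \item For $t>0$ the operator $g(A)T(t)$ is defined on all of $X$, and
    \begin{equation}
      \label{eq:point}
      \|g(A)T(t)\|\leq \frac{M^2\|g\|_\infty}{\sqrt{2\omega t}}.
    \end{equation}
  \item The operator $g(A)$ is admissible: for all $x\in X$,
    \begin{equation}
      \label{eq:adm}
      \int_0^\infty\|g(A)T(t)x\|^2dt\leq
      \frac{M^2}{2\omega}\,\|g\|_\infty^2\|x\|^2 .
    \end{equation}
  \end{enumerate}
\end{theorem}

Two approaches to this result are in the literature. Zwart applies a
Toeplitz operator on $L^2((0,\infty);X)$ to the trajectory $T(\cdot)x$.
He shows that Toeplitz operators are multiplicative and commute with the
shift, and then recovers $g(A)$ from Weiss' representation theorem for
output maps \cite{Weis89}. This construction is also the basis of
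\cite{ScZw12} and \cite{ScZw15}. Haase and Rozendaal \cite{HaRo13}
instead start from the Hille--Phillips calculus. They factor it through
a vector-valued Fourier multiplier by a transference principle, and
reach general $g$ by approximation and a convergence lemma. Their method
improves $t^{-1/2}$ to $|\log t|$ for small $t$, which also implies
admissibility. We do not reprove this improvement.

We define $g(A)$ in the standard way, by regularizing the
Hille--Phillips calculus, see \cite[Chapter 1]{Haas06} and
\cite[Section 2.2]{HaRo13}. Our contribution is the observation that the
product rule of this calculus, tested on all functions in
${\mathcal H}_2$, already gives (\ref{eq:adm}). Hence we need no
Toeplitz operators, vector-valued Fourier analysis, representation
theorem, or approximation of $g$.

Let $\Htwo$ be the space of analytic functions $f$ on ${\mathbb C}^-$
for which
\[
  \|f\|_2^2:=\sup_{\sigma<0}\frac{1}{2\pi}\int_{-\infty}^{\infty}
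  |f(\sigma+i\tau)|^2d\tau<\infty .
\]
It is immediate from this definition that
\begin{equation}
  \label{eq:mult}
  \|fg\|_2\leq\|f\|_2\|g\|_\infty,\qquad f\in\Htwo,\ g\in\Hinf .
\end{equation}
The Paley--Wiener theorem \cite[Section 19.1 and Theorem 19.2]{Rudi87}
states that the Laplace transform
\[
  u\mapsto \hat u,\qquad \hat u(s)=\int_0^\infty u(t)e^{st}dt,
\]
is an isometry from $L^2(0,\infty)$ onto $\Htwo$. So we may replace
$e^{st}$ by $T(t)$.

\begin{definition}
  \label{D:HP}
  For $f=\hat u\in\Htwo$ we set
  \[
    f[A]x=\int_0^\infty u(t)T(t)x\,dt,\qquad x\in X .
  \]
\end{definition}

Since $u(t)e^{-\omega t}$ is integrable, $f[A]$ is a bounded operator.
It is linear in $f$ and commutes with the semigroup. Taking
$u(t)=e^{-at}$ with $\mathrm{Re}(a)>0$, we see that $(a-s)^{-1}$ gives
the resolvent $(aI-A)^{-1}$. We also have the classical product rule of
\cite{HiPh57}.

\begin{lemma}
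  \label{L:prod}
  If $f_1$, $f_2$ and $f_1f_2$ lie in $\Htwo$, then
  $f_1[A]f_2[A]=(f_1f_2)[A]$.
\end{lemma}
{\bf Proof}\/
Write $f_j=\hat u_j$. The convolution $w=u_1*u_2$ is bounded by the
Cauchy--Schwarz inequality. As $u_j(t)e^{-\omega t}$ is integrable,
Fubini's theorem gives
\[
  f_1[A]f_2[A]x=\int_0^\infty\!\!\int_0^\infty
  u_1(t)u_2(\tau)T(t+\tau)x\,d\tau\,dt=\int_0^\infty w(t)T(t)x\,dt .
\]
The same computation with $e^{st}$, $s\in{\mathbb C}^-$, in place of
$T(t)$ gives $f_1f_2=\hat w$. By uniqueness of the Laplace transform,
$w$ is the $L^2$-function that defines $(f_1f_2)[A]$.
\hfill$\Box$
\medskip

By (\ref{eq:mult}) the lemma applies whenever one of $f_1,f_2\in\Htwo$
is bounded, and in that case $f_1[A]$ and $f_2[A]$ commute.

\section{Comparison of outputs}

In this section we prove the estimate from which all the others follow.
It compares the outputs produced by two initial states.

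\begin{lemma}
  \label{L:comp}
  Let $g\in\Hinf$, and let $x,z\in X$ satisfy
  \begin{equation}
    \label{eq:key}
    f[A]z=(fg)[A]x\qquad\mbox{for all } f\in\Htwo .
  \end{equation}
  Then for every bounded operator $C$ from $X$ to a Hilbert space $Y$,
  \[
    \int_0^\infty\|CT(t)z\|^2dt\leq\|g\|_\infty^2
    \int_0^\infty\|CT(t)x\|^2dt .
  \]
\end{lemma}
{\bf Proof}\/
Fix $y\in Y$. For $v\in X$ put $\phi_v(t)=\langle CT(t)v,y\rangle$, so
that $\phi_v\in L^2(0,\infty)$ and
$\langle C\hat u[A]v,y\rangle=\int_0^\infty u(t)\phi_v(t)\,dt$. By the
Paley--Wiener isometry, the functional $f\mapsto\langle Cf[A]v,y\rangle$
on $\Htwo$ therefore has norm $\|\phi_v\|_{L^2}$. Using (\ref{eq:key})
and (\ref{eq:mult}), we find
\begin{equation}
  \label{eq:weak}
  \|\phi_z\|_{L^2}
  =\sup_{\|f\|_2\leq1}|\langle C(fg)[A]x,y\rangle|
  \leq\|g\|_\infty\|\phi_x\|_{L^2}.
\end{equation}
Now square (\ref{eq:weak}) and sum over $y$ in an orthonormal basis of
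the closed span of the two outputs. This span is separable, because the
outputs are continuous in $t$.
\hfill$\Box$
\medskip

For $z=g(A)x$, inequality (\ref{eq:weak}) is the weak admissibility
estimate which Schwenninger and Zwart \cite{ScZw12} derive from the
Toeplitz construction. The lemma can also be read as the ideal property
of Hilbert--Schmidt operators, applied to $f\mapsto Cf[A]x$. This way of
looking at square functions is due to Kalton and Weis \cite{KaWe14}, and
Haak and Haase \cite{HaHa13} call such a comparison subordination.

\section{The ${\mathcal H}_{\infty}$-calculus}

Let $r(s)=(1-s)^{-1}$ and $R=r[A]=(I-A)^{-1}$. For $g\in\Hinf$ the
function $gr$ lies in $\Htwo\cap\Hinf$, and we define
\[
  g(A)=(I-A)\,(gr)[A],\qquad D(g(A))=\{x\in X\mid (gr)[A]x\in D(A)\}.
\]
In other words,
\begin{equation}
  \label{eq:graph}
  x\in D(g(A))\mbox{ and } g(A)x=z
  \quad\Longleftrightarrow\quad Rz=(gr)[A]x .
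\end{equation}
The operators $R$ and $(gr)[A]$ are bounded and commute with the
semigroup. Hence $g(A)$ is closed, and $g(A)T(t)x=T(t)g(A)x$ for
$x\in D(g(A))$.

\begin{lemma}
  \label{L:key}
  If $x\in D(g(A))$, then $z=g(A)x$ satisfies (\ref{eq:key}).
\end{lemma}
{\bf Proof}\/
By (\ref{eq:graph}) and Lemma \ref{L:prod},
\[
  Rf[A]z=f[A]Rz=f[A](gr)[A]x=(fgr)[A]x=R(fg)[A]x,
\]
and $R$ is injective.
\hfill$\Box$
\medskip

\noindent
{\bf Proof of Theorem \ref{T:main}}\/
{\em Part 1.} Since $R$ commutes with $(gr)[A]$, (\ref{eq:graph}) gives
$g(A)R=(gr)[A]$ on all of $X$. Thus $g(A)=(gr)[A](I-A)$ on $D(A)$.

{\em Part 2.} The last formula is linear in $g$, and $1(A)=(I-A)R=I$.
For $g\in\Htwo\cap\Hinf$ we have $(gr)[A]=Rg[A]$, and so $g(A)=g[A]$.
In particular, $(s-a)^{-1}$ gives $(A-aI)^{-1}$. For $x\in D(g_2(A))$,
Lemma \ref{L:key} with $f=g_1r$ reads
\[
  (g_1r)[A]\,g_2(A)x=(g_1g_2r)[A]x .
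\]
If also $x\in D((g_1g_2)(A))$, then this vector lies in $D(A)$, and
applying $I-A$ gives the product rule.

{\em Parts 3 and 4.} Let $x\in D(A)$ and $z=g(A)x$, so that
$g(A)T(t)x=T(t)z$. By Lemma \ref{L:key} and Lemma \ref{L:comp} with
$C=I$,
\[
  \int_0^\infty\|T(t)z\|^2dt\leq\|g\|_\infty^2\int_0^\infty\|T(t)x\|^2dt
  \leq\frac{M^2}{2\omega}\|g\|_\infty^2\|x\|^2 .
\]
Following \cite{Zwar10}, we obtain the pointwise bound by averaging.
Since $\|T(t)z\|\leq M\|T(\tau)z\|$ for $0\leq\tau\leq t$,
\[
  t\,\|T(t)z\|^2\leq M^2\int_0^t\|T(\tau)z\|^2d\tau
  \leq\frac{M^4}{2\omega}\|g\|_\infty^2\|x\|^2 .
\]
This proves both estimates on $D(A)$. For $x\in X$ choose $x_n\in D(A)$
with $x_n\to x$. For $t>0$ the last estimate shows that $g(A)T(t)x_n$ is
a Cauchy sequence. As $g(A)$ is closed, $T(t)x\in D(g(A))$ and
$g(A)T(t)x_n\to g(A)T(t)x$. Now (\ref{eq:point}) follows by taking
limits, and (\ref{eq:adm}) by Fatou's lemma.
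\hfill$\Box$
\medskip

By Part 2 and partial fractions, a rational $g\in\Hinf$ gives the usual
bounded operator. We also remark that $g(A)$ agrees on $D(A)$ with the
operator of \cite{Zwar10}. That operator is characterized by
$g(A)T(\cdot)x=M_g(T(\cdot)x)$, where $M_g$ is the Toeplitz operator
with symbol $g$. If $u,v\in L^2(0,\infty)$ and $\hat v=g\hat u$, then
Parseval's identity gives $\int u\,M_g\psi=\int v\,\psi$ for all
$\psi\in L^2((0,\infty);X)$. For $\psi=T(\cdot)x$ the right-hand side is
$(g\hat u)[A]x$, which by Lemma \ref{L:key} equals
$\int u(t)T(t)g(A)x\,dt$. As $u$ is arbitrary, our operator satisfies
the same characterization.

So far Lemma \ref{L:comp} was used only with $C=I$. Other choices of $C$
give the criterion for a bounded calculus found in \cite{Zwar10}.

\begin{theorem}
  \label{T:obs}
  Let $C$ be bounded from $D(A)$ to a Hilbert space $Y$. Suppose that
  $C$ is admissible and exactly observable, i.e., for some $m_1,m_2>0$,
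  \[
    m_1\|x\|^2\leq\int_0^\infty\|CT(t)x\|^2dt\leq m_2\|x\|^2,
    \qquad x\in D(A).
  \]
  Then for all $g\in\Hinf$ the operator $g(A)$ is bounded on $X$, and
  $\|g(A)\|\leq\sqrt{m_2/m_1}\,\|g\|_\infty$.
\end{theorem}
{\bf Proof}\/
Let $x\in D(A^2)$, and write $x=Rw$ with $w\in D(A)$. Then
$g(A)x=(gr)[A]w=Rg(A)w\in D(A)$. We apply Lemma \ref{L:comp} to the
bounded operator $CR$ and the pair $w$, $g(A)w$. This gives
\begin{align*}
  m_1\|g(A)x\|^2&\leq\int_0^\infty\|CRT(t)g(A)w\|^2dt\\
  &\leq\|g\|_\infty^2\int_0^\infty\|CRT(t)w\|^2dt
  \leq m_2\|g\|_\infty^2\|x\|^2 .
\end{align*}
The assertion follows, since $D(A^2)$ is dense and $g(A)$ is closed.
\hfill$\Box$
\medskip

As in \cite{Zwar10}, von Neumann's inequality is a special case.

\begin{corollary}
  If $A$ is in addition dissipative, then $\|g(A)\|\leq\|g\|_\infty$ for
  all $g\in\Hinf$.
\end{corollary}
{\bf Proof}\/
The form $-\langle Ax_1,x_2\rangle-\langle x_1,Ax_2\rangle$ is a
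semi-inner product on $D(A)$, bounded in the graph norm. Let $Y$ be the
Hilbert space obtained by dividing out its null space and completing,
and let $C:D(A)\to Y$ be the canonical map. For $x\in D(A)$ we have
$\|CT(t)x\|^2=-\frac{d}{dt}\|T(t)x\|^2$. Integrating over $(0,\infty)$
shows that Theorem \ref{T:obs} applies with $m_1=m_2=1$.
\hfill$\Box$

\end{document}
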